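\documentclass[10pt,aps,prl,twocolumn,floatfix]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,braket,dsfont}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\SEP}{SEP}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\id}{\mathds{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An analytic extendibility criterion and exact de Finetti bounds\\ for all bosonic Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Explicit criteria for the $k$-extendibility of bosonic Gaussian states have been limited to the case where the extended system is a single mode. We give one for any number of modes, which answers a question of Lami, Khatri, Adesso, and Wilde. A Gaussian state with covariance matrix $V$ is $k$-extendible if and only if $\|V^{-1/2}(\Omega_A\oplus w\,\Omega_B)V^{-1/2}\|\leq 1$ for every complex $w$ on the circle with center $1/k$ and radius $1-1/k$. For $k=\infty$ this completes the partial transposition test to a necessary and sufficient separability criterion. It follows that unextendibility and entanglement, bound entanglement included, can always be detected on two suitably chosen modes per party. We then solve the Gaussian de Finetti problem exactly. If the smaller party has $m$ modes, the trace-norm distance of $k$-extendible Gaussian states from the separable set has supremum $2[1-(1-1/k)^m]$, and their relative entropy of entanglement has supremum $m\ln\frac{k}{k-1}$. We also determine the supremum of their entanglement of formation, which is finite with no constraint on the energy.
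\end{abstract}

\maketitle

Classical correlations can be copied to any number of parties, while entanglement cannot. Counting how many parties can share a given bipartite state therefore sorts quantum states into a hierarchy, whose most shareable level consists of the separable states. Two questions about this hierarchy are basic: how to tell the level of a given state, and how much entanglement each level allows.

A state $\rho_{AB}$ is \emph{$k$-extendible} on $B$ if it is the $AB_1$ marginal of a state of $AB_1\cdots B_k$ that is unchanged by permutations of the $B_j$. The states with this property for every $k$ are the separable ones~\cite{DPS}, which we also call $\infty$-extendible. Quantitative forms of this statement are known as de Finetti theorems~\cite{CKMR}, and extendibility at finite $k$ limits the performance of quantum communication~\cite{KDWW}.

For Gaussian states, the positive partial transpose (PPT) test decides separability when one party has a single mode~\cite{Simon,WW}, but it fails already for $2+2$ modes~\cite{WW}. The general case is handled by a nonlinear iteration~\cite{GKLC} or by a semidefinite program (SDP)~\cite{WW,HE,LSA}. Following work on complete extendibility~\cite{BPS}, Lami, Khatri, Adesso, and Wilde~\cite{LKAW} reduced Gaussian $k$-extendibility to an SDP as well. They solved it when $B$ is one mode, and left open the problem of finding an analytic condition in general. They also proved de Finetti bounds proportional to the total number of modes. Ahmed and Smith~\cite{AS} have since extended the SDP to noninteger $k$ and interpreted it in terms of photon loss. Other recent work characterizes the minimal PPT covariance matrices~\cite{Majorants}, and expresses the entanglement of formation and the fidelity with separable states as optimizations over covariance matrices~\cite{GA1,GA2}.

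Here we answer both questions for Gaussian states with any numbers $n_A,n_B$ of local modes. We eliminate the unknown matrix from the SDP of~\cite{LKAW} and obtain an explicit inequality that depends on one angle. The idea is to let the sign that partial transposition puts in front of $\Omega_B$ become a complex number. From this criterion we derive (i) a formula for the largest $k$ to which a state extends, (ii) a reduction of the general problem to $2+2$ modes, and (iii) an explicit test for all Gaussian channels. We then replace the de Finetti bounds of~\cite{LKAW} by the optimal ones, which depend only on $k$ and $\min\{n_A,n_B\}$, and we find the optimal state-independent bound on the entanglement of formation.

\paragraph{Gaussian states.}
We use the conventions of~\cite{LKAW,Serafini}. The quadratures $r=(x_1,p_1,\ldots,x_n,p_n)^\T$ of $n$ modes obey $[r,r^\T]=\I\Omega$, where $\Omega=\id_n\otimes\varepsilon$ and $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Local displacements affect none of our questions, so all states are taken to have zero mean. The quantum covariance matrix (QCM) of $\rho$ is $V=\Tr[\{r,r^\T\}\rho]$. The QCMs are exactly the real symmetric matrices with $V\geq\I\Omega$. They are positive definite, and each belongs to a unique Gaussian state. A QCM is called pure if that state is pure. We often use the following consequence of complex conjugation: if $P$ is real symmetric and $J$ is real antisymmetric, then $P\geq\I J$ implies $P\geq-\I J$, and hence $P\geq0$. The operator and trace norms are written $\|\cdot\|$ and $\|\cdot\|_1$.

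\paragraph{Extendibility of Gaussian states.}
Throughout, $2\leq k\leq\infty$ and $\eta\coloneqq1/k$. Our starting point is~\cite[Theorem~2]{LKAW}, whose $k=\infty$ case is~\cite[Theorem~5]{LSA}. It says that if a state with QCM $V$ is $k$-extendible, then
\begin{equation}\label{sdp}
V\geq\I\Omega_A\oplus\big((1-\eta)\Delta+\eta\,\I\Omega_B\big)
\end{equation}
for some QCM $\Delta$ on $B$, and that the converse holds for Gaussian states. For $w\in\mathds{C}$ define
\begin{equation}\label{F}
\Omega(w)\coloneqq\Omega_A\oplus w\,\Omega_B,\quad
F(w)\coloneqq\begin{pmatrix}V&\Omega(w)\\ \Omega(w)^\dag&V\end{pmatrix},
\end{equation}
and let
\begin{equation}\label{circle}
w_\theta\coloneqq\frac1k+\Big(1-\frac1k\Big)\e^{\I\theta}.
\end{equation}
Our main result removes $\Delta$ from~\eqref{sdp}.

\begin{theorem}\label{main}
For a Gaussian state $\rho_{AB}$ of $n_A+n_B$ modes with QCM $V$, the following are equivalent.

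(a) $\rho_{AB}$ is $k$-extendible on $B$.

(b) For all $\theta\in[0,\pi]$ one has $F(w_\theta)\geq0$, that is,
\begin{equation}\label{criterion}
\big\|V^{-1/2}\,(\Omega_A\oplus w_\theta\,\Omega_B)\,V^{-1/2}\big\|\leq1 .
\end{equation}

(c) For all complex vectors $u=u_A\oplus u_B$ and $v=v_A\oplus v_B$,
\begin{equation}\label{witness}
\frac{u^\dag Vu+v^\dag Vv}{2}\geq\Big|\omega_A+\frac{\omega_B}{k}\Big|+\Big(1-\frac1k\Big)|\omega_B| ,
\end{equation}
where $\omega_A\coloneqq u_A^\dag\Omega_Av_A$ and $\omega_B\coloneqq u_B^\dag\Omega_Bv_B$.

For non-Gaussian states with finite second moments, (a) still implies (b) and (c).
\end{theorem}

The proof rests on a lemma that decides when a real matrix can be split into two parts, each obeying its own uncertainty relation. It is a relative of the Kalman--Yakubovich--Popov lemma of control theory and of Ando's theorem on the numerical radius~\cite{Ando}, both of which trade an unknown matrix for a point on a circle. The separation step below parallels the duality for second-moment witnesses in~\cite{HE}. The device of diagonalizing a unitary to break up a dual certificate is adapted from Rantzer~\cite{Rantzer}.

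\begin{lemma}\label{split}
Let $V$ be a real symmetric $d\times d$ matrix, and let $J_0,J_1$ be real antisymmetric $d\times d$ matrices. The following are equivalent.

(i) $V=P+Q$ with real symmetric $P\geq\I J_0$ and $Q\geq\I J_1$.

(ii) For all $z\in\mathds{C}$ with $|z|=1$,
\begin{equation*}
\begin{pmatrix}V&J_0+zJ_1\\ (J_0+zJ_1)^\dag&V\end{pmatrix}\geq0 .
\end{equation*}

(iii) For all $u,v\in\mathds{C}^d$,
\begin{equation*}
|u^\dag J_0v|+|u^\dag J_1v|\leq\tfrac12\big(u^\dag Vu+v^\dag Vv\big).
\end{equation*}
\end{lemma}

\begin{proof}
Evaluate the matrix in (ii) on $u\oplus v$ and vary the phase of $v$. This shows that it is positive semidefinite if and only if $2|u^\dag(J_0+zJ_1)v|\leq u^\dag Vu+v^\dag Vv$ for all $u,v$. Maximizing over $z$ gives (ii)$\Leftrightarrow$(iii).

Assume (i). The matrix $\left(\begin{smallmatrix}P&\I J_0\\ \I J_0&P\end{smallmatrix}\right)$ is unitarily equivalent to $(P+\I J_0)\oplus(P-\I J_0)\geq0$. Hence $2|u^\dag J_0v|\leq u^\dag Pu+v^\dag Pv$. Adding the same inequality for $Q$ and $J_1$ gives (iii).

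Now assume (iii), and suppose that (i) fails. Let $\mathcal{C}$ be the set of all sums $P+Q$ with real symmetric $P\geq\I J_0$ and $Q\geq\I J_1$. It is nonempty and convex. It is also closed, because $P,Q\geq0$ forces the summands of a bounded sequence of sums to be bounded. Since $V\notin\mathcal{C}$, there is a real symmetric $R$ with
\begin{equation}\label{separation}
\Tr[RV]<\inf_{W\in\mathcal{C}}\Tr[RW].
\end{equation}
Adding a real positive semidefinite matrix maps $\mathcal{C}$ into itself, so $R\geq0$. Replacing $R$ by $R+\delta\id$ with $\delta>0$ does not decrease the right-hand side. Taking $\delta$ small, we may therefore assume $R>0$.

Put $L=R^{1/2}$ and $M_j=LJ_jL$. The matrix $|M_j|=(M_j^\T M_j)^{1/2}$ is real and satisfies $|M_j|\geq\I M_j$. Thus $L^{-1}(|M_0|+|M_1|)L^{-1}\in\mathcal{C}$, and~\eqref{separation} gives
\begin{equation}\label{dual}
\Tr[LVL]<\|M_0\|_1+\|M_1\|_1 .
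\end{equation}
Choose unitaries $U_j$ with $\Tr[M_jU_j]=\|M_j\|_1$. Let $e_1,\ldots,e_d$ be an orthonormal eigenbasis of the unitary $U_0^\dag U_1$, so that $U_1e_\ell=z_\ell U_0e_\ell$ with $|z_\ell|=1$. Set $u_\ell=Le_\ell$ and $v_\ell=LU_0e_\ell$. By (iii),
\begin{align*}
\|M_0\|_1+\|M_1\|_1&=\sum\nolimits_\ell\big(u_\ell^\dag J_0v_\ell+z_\ell\,u_\ell^\dag J_1v_\ell\big)\\
&\leq\tfrac12\sum\nolimits_\ell\big(u_\ell^\dag Vu_\ell+v_\ell^\dag Vv_\ell\big)\\
&=\Tr[LVL].
\end{align*}
The last step holds because $(e_\ell)$ and $(U_0e_\ell)$ are both orthonormal bases. This contradicts~\eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $J_0=\Omega_A\oplus\eta\Omega_B$ and $J_1=0\oplus(1-\eta)\Omega_B$, so that $J_0+\e^{\I\theta}J_1=\Omega(w_\theta)$. Statement (iii) of the lemma is then (c). Statement (ii) is (b), since $F(w_{-\theta})$ is the complex conjugate of $F(w_\theta)$. It remains to show that (i) is equivalent to~\eqref{sdp}.

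If~\eqref{sdp} holds, take $Q=0\oplus(1-\eta)\Delta$ and $P=V-Q$. Conversely, let $V=P+Q$ as in (i). Since $Q\geq0$, its Schur complement $Q/Q_A=Q_B-Q_{BA}Q_A^{-1}Q_{AB}$ is defined, with the inverse taken on the support. It is real, and it is the largest Hermitian matrix $H$ such that $Q\geq0\oplus H$~\cite{Zhang}. From $Q\geq\I J_1$ we see that $\Delta\coloneqq(Q/Q_A)/(1-\eta)$ satisfies $\Delta\geq\I\Omega_B$. Finally, $V=P+Q\geq\I J_0+0\oplus(1-\eta)\Delta$, which is~\eqref{sdp}.
\end{proof}

For real $w$, the condition $F(w)\geq0$ reads $V\geq\I\Omega(w)$. The point $\theta=0$ is therefore the uncertainty principle. The point $\theta=\pi$ is the inequality $V\geq\I\Omega_A\oplus(-(1-2/k)\I\Omega_B)$, which was shown in~\cite{LKAW} to be sufficient for $n_B=1$ but not in general. Theorem~\ref{main} says that the missing conditions are those on the semicircle joining these two points. In particular, a Gaussian state is separable if and only if
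\begin{equation}\label{sep}
\lambda(V)\coloneqq\max_{\theta\in[0,\pi]}\big\|V^{-1/2}(\Omega_A\oplus\e^{\I\theta}\Omega_B)V^{-1/2}\big\|\leq1 ,
\end{equation}
and the PPT test is the single angle $\theta=\pi$. By homogeneity, $\lambda(V)$ is the least $\lambda$ for which $\lambda V$ is a separable QCM. Hence $\min\{1,1/\lambda(V)\}$ is a formula for the entanglement quantifier of Giedke and Cirac~\cite{GC}.

The proof did not use that $k$ is an integer, so it also covers the fractional extendibility of~\cite{AS}. The dependence on $k$ can in fact be isolated, and the continuum of angles can be replaced by finitely many.

\begin{corollary}\label{kmax}
Let $\rho_{AB}$ be a Gaussian state with QCM $V$.

(i) Suppose that $V>\I\Omega$, so that $F(1)>0$. Let $\mu$ be the maximum over $\theta\in[0,\pi]$ of the largest eigenvalue of $-F(1)^{-1}F(\e^{\I\theta})$. If $\mu\leq0$, the state is separable. Otherwise it is $k$-extendible exactly for $k\leq1+1/\mu$.

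(ii) For any $V$ and $k$, it suffices to check~\eqref{criterion} at no more than $2n_B+1$ angles. These are located by the real roots of one explicit polynomial of degree at most $2n_B$.
\end{corollary}

Part (i) follows from the identity $kF(w_\theta)=F(1)+(k-1)F(\e^{\I\theta})$ on conjugating by $F(1)^{-1/2}$. Part (ii) is proved in the Supplemental Material.

Condition (c) can be tested by homodyne detection. Let $q_1,\ldots,q_4$ be the quadratures $x^\T r$ with $x=\re u,\im u,\re v,\im v$. The left-hand side of~\eqref{witness} equals $\sum_{j=1}^4\Var(q_j)$. For real $u,v$ and $k=\infty$ one recovers the two-variance entanglement tests of~\cite{Duan,GMVT}, which cannot detect PPT states. Four variances are enough to detect every Gaussian state that is not $k$-extendible, however many modes it has. This has a structural consequence.

\begin{theorem}\label{twomodes}
Suppose that a Gaussian state is not $k$-extendible, where $2\leq k\leq\infty$. Then, after suitable local symplectic unitaries, each party can discard all but at most two modes so that the remaining state is still not $k$-extendible.
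\end{theorem}

\begin{proof}
Choose $u,v$ that violate~\eqref{witness}. The violation persists under small perturbations. Suppose $n_A>2$, and let $x_1,\ldots,x_4$ be the real and imaginary parts of $u_A$ and $v_A$. The determinant of the $4\times4$ matrix $(x_i^\T\Omega_Ax_j)$ is a nonzero polynomial in these vectors. After a perturbation they therefore span a four-dimensional symplectic subspace. A symplectic basis of this subspace extends to one of $\mathds{R}^{2n_A}$, so the subspace is spanned by the first four rows of a symplectic matrix $S_A$. If $n_A\leq2$, take $S_A=\id$. Define $S_B$ in the same way, and let $S=S_A\oplus S_B$.

Now $u=S^\T u'$ and $v=S^\T v'$, where $u',v'$ are supported on at most two modes of each party. Both sides of~\eqref{witness} are unchanged when $(V,u,v)$ is replaced by $(SVS^\T,u',v')$. Hence the marginal of $SVS^\T$ on those modes violates~\eqref{witness}.
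\end{proof}

For states that violate the PPT test, a reduction to an entangled state of $1+1$ modes is known~\cite{GDCZ}. Theorem~\ref{twomodes} covers bound entanglement as well, and the number two cannot be lowered on either side, for any $k$. Indeed, the Werner--Wolf state is PPT but not $2$-extendible~\cite{WW,LKAW}, and each of its reductions with one mode on either side is PPT and thus separable~\cite{WW}.

\paragraph{Extendibility of Gaussian channels.}
A Gaussian channel acts as $V\mapsto XVX^\T+Y$, with real $X$ and real symmetric $Y$ such that $Y+\I\Omega\geq\I X\Omega X^\T$. It is $k$-extendible if it coincides with each marginal of some channel with $k$ receivers. By~\cite{LKAW}, this holds if and only if
\begin{equation*}
Y\geq(1-\eta)\Delta+\I(\eta\Omega-X\Omega X^\T)
\end{equation*}
for some QCM $\Delta$. For $k=\infty$ this is Holevo's condition for the channel to be entanglement breaking~\cite{Holevo}. Lemma~\ref{split} with $J_0=\eta\Omega-X\Omega X^\T$ and $J_1=(1-\eta)\Omega$ gives the following.

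\begin{corollary}\label{channels}
A Gaussian channel with any numbers of input and output modes is $k$-extendible if and only if
\begin{equation}\label{chan}
\begin{pmatrix}Y&w\Omega-X\Omega X^\T\\ (w\Omega-X\Omega X^\T)^\dag&Y\end{pmatrix}\geq0
\end{equation}
for all $w=w_\theta$ with $\theta\in[0,\pi]$.
\end{corollary}

The cases $k=2$ and $k=\infty$ characterize the antidegradable and the entanglement-breaking Gaussian channels.

A solvable family of two-mode channels shows the role of complex $w$. The matrices $\Omega=\id_2\otimes\varepsilon$ and $\Omega'=\varepsilon\otimes\sigma_z$ are real and antisymmetric, square to $-\id$, and anticommute. For $\xi=a+\I b$, the matrix $a\Omega+b\Omega'$ thus squares to $-|\xi|^2\id$. It can therefore be written as $X\Omega X^\T$, where $X$ is $\sqrt{|\xi|}$ times an orthogonal matrix. Take this $X$ and $Y=y\id$. The pair $(\I\Omega,\I\Omega')$ is unitarily equivalent to $(\sigma_x\otimes\id_2,\sigma_y\otimes\id_2)$, so~\eqref{chan} becomes
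\begin{equation}\label{examplew}
y\geq\|(w-a)\sigma_x-b\sigma_y\|=\max\{|w-\xi|,|w-\bar\xi|\}.
\end{equation}
The map is a channel if and only if $y\geq|1-\xi|$. It is PPT if and only if also $y\geq|1+\xi|$, and it is $k$-extendible if and only if
\begin{equation}\label{example}
y\geq1-\frac1k+\Big|\xi-\frac1k\Big| .
\end{equation}
This is the single-mode formula of~\cite{LKAW} with the real number $\det X$ replaced by a complex one. For instance, $\xi=\I$ and $y=\sqrt2$ give a PPT channel that is not $2$-extendible, since that would require $y\geq(1+\sqrt5)/2$.

The same family shows that no interval of angles can be dropped. Given $\theta_0\in(0,\pi)$, take $\xi=\eta-\e^{\I\theta_0}$ and $y$ just below $2-\eta$. Then~\eqref{examplew} fails at $w_\theta$, for $\theta\in[0,\pi]$, only in an arbitrarily small neighborhood of $\theta_0$. The Choi states of these channels show the same for Theorem~\ref{main} (see the Supplemental Material). In particular, the angles in Corollary~\ref{kmax}(ii) must depend on the state.

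\paragraph{Distance between $k$-extendible and separable states.}
From here on $k$ is finite, and
\begin{equation*}
m\coloneqq\min\{n_A,n_B\}.
\end{equation*}
Let $\|\rho-\SEP\|_1$ and $E_{R,\alpha}(\rho)$ be the infima of $\|\rho-\sigma\|_1$ and $D_\alpha(\rho\|\sigma)$ over all separable $\sigma$, Gaussian or not. Here $D_\alpha$ is either the Petz--R\'enyi divergence with $0<\alpha\leq2$ or the sandwiched R\'enyi divergence with $1/2\leq\alpha\leq\infty$. These are the ranges in which data processing holds~\cite{Hiai}. The case $\alpha=1$ gives the relative entropy of entanglement, and $\alpha=\infty$ gives its max-relative version.

Theorem~3 of~\cite{LKAW} bounds $\|\rho-\SEP\|_1$ by $2(n_A+n_B)/k$ and $E_{R,1}$ by $(n_A+n_B)\ln\frac{k}{k-1}$. Its proof rescales the whole QCM, which adds noise to every mode. We show that noise in $m$ well-chosen modes suffices.

\begin{theorem}\label{definetti}
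For every $k$-extendible Gaussian state $\rho$ of $n_A+n_B$ modes there is a separable Gaussian state $\sigma$ with
\begin{equation}\label{domination}
\sigma\geq\Big(1-\frac1k\Big)^m\rho .
\end{equation}
Consequently,
\begin{align}
\|\rho-\SEP\|_1&\leq2\Big[1-\Big(1-\frac1k\Big)^m\Big]\leq\frac{2m}{k},\label{trace}\\
E_{R,\alpha}(\rho)&\leq m\ln\frac{k}{k-1}.\label{renyi}
\end{align}
For all $n_A$, $n_B$, $k$, and all $\alpha$ in the above ranges, the first bound in~\eqref{trace} and the bound in~\eqref{renyi} equal the suprema of the left-hand sides over $k$-extendible Gaussian states.
\end{theorem}

The proof is in the Supplemental Material. The gain over~\cite{LKAW} is at least a factor of two, and it is unbounded for parties of unequal size. For $1+1$ modes, the worst-case trace-norm distance was placed in~\cite{LKAW} between $1/(2k-1)$ and $4/k$; it equals $2/k$. We make no claim about Petz divergences of order $\alpha>2$, which are also treated there.

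For $\alpha=1$, a version of~\eqref{renyi} with $n_B$ in place of $m$ can also be obtained by combining the loss representation of~\cite{AS} with the relative entropy bound for the pure-loss channel~\cite{PLOB}. That route gives no bound in terms of $n_A$. Theorem~\ref{definetti} shows, for example, that if $A$ is one mode, then the distance is at most $2/k$ however large the extended system is.

\paragraph{Entanglement of formation of Gaussian $k$-extendible states.}
The entanglement of formation $E_F$ is the infimum of the average entropy of entanglement over all pure-state ensembles of a state. The bound on $E_F$ in~\cite[Theorem~4]{LKAW} grows without limit with $\det V_A$. The quantity itself does not. Write $g(x)\coloneqq(x+1)\ln(x+1)-x\ln x$.

\begin{theorem}\label{formation}
Every $k$-extendible Gaussian state $\rho$ of $n_A+n_B$ modes satisfies
\begin{equation}\label{eof}
E_F(\rho)\leq m\,g\Big(\frac{1}{k-1}\Big).
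\end{equation}
For all $n_A$, $n_B$, and $k$, the right-hand side is the supremum of $E_F$ over such states.
\end{theorem}

The constant $g(1/(k-1))$ is the entanglement cost of the pure-loss channel of transmissivity $1/k$~\cite{Wilde}. The bound with $n_B$ in place of $m$ can also be deduced from~\cite{AS} and the teleportation simulation of that channel~\cite{LMGA,Wilde}. The proof in the Supplemental Material bounds each squeezing parameter of a pure-state decomposition separately, which gives $m$. For states whose marginal on $A$ is nearly pure, the state-dependent bound of~\cite{LKAW} remains the smaller one.

\paragraph{Summary \& outlook.}
The $k$-extendibility of a Gaussian state is equivalent to an uncertainty relation for the complex forms $\Omega_A\oplus w\Omega_B$, with $w$ on a circle fixed by $k$. This gives explicit criteria for extendibility and separability of all bipartite Gaussian states, and for the corresponding properties of channels. It also shows that two modes per party always suffice to reveal a violation. The largest entanglement compatible with $k$-extendibility is now known exactly for the trace norm, the R\'enyi divergences that obey data processing, and the entanglement of formation.

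Lemma~\ref{split} relies on there being two summands, since its proof diagonalizes the single unitary $U_0^\dag U_1$. Simultaneous extension of $A$ and $B$, and full separability of three parties, lead to three summands and to unitaries that need not commute. We do not know whether these problems admit criteria with finitely many scalar parameters, or reductions to a bounded number of modes.

\clearpage
\onecolumngrid
\begin{center}
{\textbf{\large Supplemental Material}}
\end{center}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Background}

Below, a matrix defined on $A$ or on $B$ alone is padded with zeros when it is combined with matrices on $AB$. Thus $\Omega=\Omega_A+\Omega_B$. We use the following standard facts~\cite{Serafini}.

\begin{enumerate}
\item[(B1)] By Williamson's theorem, every QCM dominates a pure QCM. A pure QCM on $\ell$ modes has the form $\gamma=SS^\T$ with $S$ symplectic. Hence $\gamma\pm\I\Omega=S(\id\pm\I\Omega)S^\T$ are positive semidefinite of rank $\ell$.

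\item[(B2)] A Gaussian state is separable if its QCM satisfies $V\geq\gamma_A\oplus\I\Omega_B$ for some QCM $\gamma_A$. This is the $k=\infty$ case of~\eqref{sdp} with the parties exchanged.

\item[(B3)] The one-mode thermal state $\tau_N=\frac{1}{N+1}\sum_j\big(\frac{N}{N+1}\big)^j\ket{j}\!\bra{j}$ has QCM $(2N+1)\id_2$ and entropy $g(N)$. It satisfies $\tau_N\geq\frac{1}{N+1}\ket{0}\!\bra{0}$.

\item[(B4)] Suppose that a pure Gaussian state has QCM $\left(\begin{smallmatrix}V_0&C\\C^\T&V_E\end{smallmatrix}\right)$. Projecting $E$ onto a coherent state leaves the other modes in a pure Gaussian state with QCM $V_0-C(V_E+\id)^{-1}C^\T$.

\item[(B5)] If $\gamma\leq V$ is a pure QCM, then the Gaussian state with QCM $V$ is a mixture of displaced copies of the pure state with QCM $\gamma$~\cite{WGKWC}. The two marginals of a pure Gaussian state have the same symplectic eigenvalues, apart from those equal to~$1$~\cite{BR}.
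\end{enumerate}

\section{Gaussian extendibility: which angles are needed}

\begin{proof}[Proof of Corollary~\ref{kmax}(ii)]
Let $c_j(\theta)$ be the sum of the principal $j\times j$ minors of $F(w_\theta)$, which is the $j$th elementary symmetric function of its eigenvalues. The variable $\e^{\I\theta}$ occurs in only $2n_B$ rows of $F(w_\theta)$, and likewise $\e^{-\I\theta}$. Thus $c_j$ is a trigonometric polynomial of degree at most $2n_B$. It is real because $F$ is Hermitian, and even because $F(w_{-\theta})$ is the complex conjugate of $F(w_\theta)$. It is therefore a real polynomial in $\cos\theta$ of degree at most $2n_B$.

Let $p$ be the largest index for which $c_p$ does not vanish identically. If $\det F(w_\theta)$ is not identically zero, then $c_p$ is this determinant. The rank of a Hermitian matrix is the largest $j$ for which the $j$th elementary symmetric function of its eigenvalues is nonzero. So $F(w_\theta)$ has rank $p$ whenever $c_p(\theta)\neq0$.

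The zeros of $c_p$ divide $(0,\pi)$ into at most $2n_B+1$ open intervals. The numbers of positive and of negative eigenvalues of $F(w_\theta)$ are lower semicontinuous in $\theta$, and on each interval their sum is $p$. Both are thus constant on each interval. If $F(w_\theta)\geq0$ at one point of each interval, then it holds on all the intervals, and on $[0,\pi]$ by continuity.
\end{proof}

We next check that the channel example of the main text carries over to states, angle by angle. Send halves of two-mode squeezed vacua with squeezing parameter $\zeta>0$ through a Gaussian channel $(X,Y)$. The resulting Choi state has QCM
\begin{equation}
V=\begin{pmatrix}c\,\id&s\,\Sigma X^\T\\ s\,X\Sigma&c\,XX^\T+Y\end{pmatrix},\qquad c=\cosh2\zeta,\quad s=\sinh2\zeta,\quad\Sigma=\id\otimes\sigma_z .
\end{equation}
The principal submatrix of $F(w)$ on the two copies of $A$ is positive definite, with inverse
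\begin{equation}
\begin{pmatrix}c\,\id&\Omega\\ \Omega^\T&c\,\id\end{pmatrix}^{-1}=\frac{1}{s^2}\begin{pmatrix}c\,\id&-\Omega\\ -\Omega^\T&c\,\id\end{pmatrix}.
\end{equation}
Using $\Sigma\Omega\Sigma=-\Omega$, one finds that the Schur complement of $F(w)$ with respect to this submatrix is the matrix in~\eqref{chan}. For each $w$ separately, $F(w)\geq0$ is therefore equivalent to~\eqref{chan}. Hence, for every open interval of angles in $[0,\pi]$, there is a Gaussian state of $2+2$ modes that violates~\eqref{criterion} somewhere in that interval and nowhere outside it.

\section{Proof of Theorem~\ref{definetti}}

This section proves the upper bounds. The first lemma identifies a kind of added noise that leads to an operator inequality between states, at a cost set by the rank of the noise. The second is used to lower that rank.

\begin{lemma}\label{noise}
Let $\rho$ be a Gaussian state with QCM $V$, and let $N\geq0$. Let $Z'$ be a Hermitian matrix of rank at most $\ell$ with $0\leq Z'\leq V+\I\Omega$. Then the Gaussian state $\sigma$ with QCM $V+N(Z'+\overline{Z'})$ satisfies $\sigma\geq(N+1)^{-\ell}\rho$.
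\end{lemma}

\begin{proof}
Write $Z'=\sum_{j=1}^\ell h_jh_j^\dag$. Let $X$ be the real matrix with columns $\re h_1,-\im h_1,\ldots,\re h_\ell,-\im h_\ell$. We have $\id_2+\I\varepsilon=ff^\dag$ for $f=(1,-\I)^\T$, and therefore
\begin{equation}
Z'=X(\id+\I\Omega_\ell)X^\T,\qquad Z'+\overline{Z'}=2XX^\T,
\end{equation}
where $\Omega_\ell$ is the symplectic form of $\ell$ modes. Put $Y=V-XX^\T$. Then
\begin{equation}
Y+\I\Omega-\I X\Omega_\ell X^\T=V+\I\Omega-Z'\geq0 ,
\end{equation}
so $(X,Y)$ defines a Gaussian channel $\Phi$ with $\ell$ input modes. It maps the vacuum to $\rho$. It maps $\tau_N^{\otimes\ell}$ to the Gaussian state with QCM $V+2NXX^\T$, which is $\sigma$. By (B3), $\tau_N^{\otimes\ell}\geq(N+1)^{-\ell}\ket{0}\!\bra{0}^{\otimes\ell}$. Applying $\Phi$ proves the claim.
\end{proof}

\begin{lemma}\label{lowrank}
Let $H$ be a Hermitian matrix with at most $\ell$ negative eigenvalues, and let $Z\geq0$ satisfy $H+Z\geq0$. Then there is a matrix $Z'$ of rank at most $\ell$ with $0\leq Z'\leq Z$ and $H+Z'\geq0$.
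\end{lemma}

\begin{proof}
For $\delta>0$ let $Z_\delta=Z+\delta\id$ and $K=Z_\delta^{-1/2}HZ_\delta^{-1/2}$. Then $K\geq-\id$, and $K$ has at most $\ell$ negative eigenvalues by Sylvester's law of inertia. Let $E$ project onto the span of the corresponding eigenvectors, so that $K+E\geq0$. The matrix $Z'_\delta=Z_\delta^{1/2}EZ_\delta^{1/2}$ has rank at most $\ell$, and it satisfies $0\leq Z'_\delta\leq Z_\delta$ and $H+Z'_\delta\geq0$. These matrices stay bounded as $\delta\to0$. Any limit point $Z'$ has the required properties, since the matrices of rank at most $\ell$ form a closed set.
\end{proof}

\begin{proof}[Proof of~\eqref{domination}--\eqref{renyi}]
Let $V$ be the QCM of $\rho$, and set
\begin{equation}
Z\coloneqq V+\I\Omega,\qquad N\coloneqq\frac{\eta}{1-\eta},\qquad\text{so that}\quad\frac{1}{N+1}=1-\frac1k .
\end{equation}
By Lemma~\ref{noise}, inequality~\eqref{domination} follows once we find $Z'$ of rank at most $m$, with $0\leq Z'\leq Z$, such that $V'\coloneqq V+N(Z'+\overline{Z'})$ is the QCM of a separable Gaussian state. We construct one such $Z'$ of rank $n_B$ and one of rank at most $n_A$.

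By (B1) we may take $\Delta$ in~\eqref{sdp} to be pure. The real matrix $P\coloneqq V-(1-\eta)\Delta$ satisfies
\begin{equation}\label{P}
P\geq\pm\I(\Omega_A+\eta\Omega_B).
\end{equation}
Together with $\Delta\geq-\I\Omega_B$, this shows that the real matrix $\Gamma\coloneqq P+\eta\Delta$ obeys $\Gamma\geq\I\Omega_A\oplus0$. As in the proof of Theorem~\ref{main}, the Schur complement $\Gamma/\Gamma_B$ is then a QCM on $A$, and $\Gamma\geq(\Gamma/\Gamma_B)\oplus0$. By (B1), there is a pure QCM $\gamma_A$ with
\begin{equation}\label{gammaA}
P+\eta\Delta\geq\gamma_A\oplus0 .
\end{equation}

\emph{Rank $n_B$.} Take $Z'=(1-\eta)(\Delta+\I\Omega_B)$, which is positive semidefinite of rank $n_B$. By~\eqref{P},
\begin{equation}
Z-Z'=P+\I(\Omega_A+\eta\Omega_B)\geq0 .
\end{equation}
Moreover, $V'=V+2\eta\Delta=(P+\eta\Delta)+\Delta\geq\gamma_A\oplus\I\Omega_B$ by~\eqref{gammaA}. So $V'$ is separable by (B2).

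\emph{Rank at most $n_A$.} Consider
\begin{equation}
H\coloneqq V-\gamma_A-\I\Omega_B=(V-\I\Omega)-(\gamma_A-\I\Omega_A).
\end{equation}
The first bracket is positive semidefinite and the second has rank $n_A$. Thus $H$ has at most $n_A$ negative eigenvalues. We claim that $H+NZ\geq0$. By~\eqref{gammaA},
\begin{equation}
V-(1-\eta)\gamma_A\geq P+(1-\eta)\Delta-(1-\eta)(P+\eta\Delta)=\eta P+(1-\eta)^2\Delta .
\end{equation}
Using this and the identity $2\eta-1=\eta^2-(1-\eta)^2$, we obtain
\begin{align}
(1-\eta)(H+NZ)&=V-(1-\eta)\gamma_A+\eta\,\I\Omega_A+(2\eta-1)\,\I\Omega_B\notag\\
&\geq\eta\big(P+\I\Omega_A+\eta\,\I\Omega_B\big)+(1-\eta)^2\big(\Delta-\I\Omega_B\big)\geq0 ,
\end{align}
which proves the claim. Lemma~\ref{lowrank}, applied to $H/N$ and $Z$, now gives $Z'$ of rank at most $n_A$ with $0\leq Z'\leq Z$ and $H+NZ'\geq0$. Since $\overline{Z'}\geq0$,
\begin{equation}
V'\geq V+NZ'\geq\gamma_A\oplus\I\Omega_B ,
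\end{equation}
so $V'$ is again separable by (B2). This proves~\eqref{domination}.

Put $p=(1-1/k)^m$. By~\eqref{domination}, $\sigma=p\rho+(1-p)\rho'$ for some state $\rho'$. Hence $\|\rho-\sigma\|_1=(1-p)\|\rho-\rho'\|_1\leq2(1-p)$. Together with Bernoulli's inequality this gives~\eqref{trace}. The channel that prepares $\rho$ or $\rho'$ according to a classical bit maps the distributions $(1,0)$ and $(p,1-p)$ to $\rho$ and $\sigma$. The R\'enyi divergence between these distributions equals $-\ln p$ for every $\alpha>0$, so data processing gives~\eqref{renyi}.
\end{proof}

\section{Optimality of the bounds in Theorem~\ref{definetti}}

We use the same lossy two-mode squeezed states as~\cite{LKAW}, but test them with the projector onto their support. The pure-loss channel $\mathcal{L}_\kappa$ of transmissivity $\kappa\in(0,1)$ has Kraus operators
\begin{equation}
K_j(\kappa)=\sum_{\ell\geq0}\binom{j+\ell}{\ell}^{1/2}\kappa^{\ell/2}(1-\kappa)^{j/2}\ket{\ell}\!\bra{j+\ell},\qquad j\geq0 .
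\end{equation}
For $0<t<1$ let $\ket{\psi_t}=\sqrt{1-t^2}\sum_jt^j\ket{j,j}$ and $\rho_t=(\mathrm{id}\otimes\mathcal{L}_{1/k})(\ket{\psi_t}\!\bra{\psi_t})$. This Gaussian state is $k$-extendible, since splitting the second mode of $\psi_t$ equally among $k$ outputs gives an extension.

Put $\kappa=t^2/k$ and define
\begin{equation}\label{ej}
\ket{\phi_j}\coloneqq(1-\kappa)^{(j+1)/2}\sum_{\ell\geq0}\binom{j+\ell}{\ell}^{1/2}\kappa^{\ell/2}\ket{j+\ell,\ell},\qquad\Pi\coloneqq\sum_{j\geq0}\ket{\phi_j}\!\bra{\phi_j}.
\end{equation}
The vectors $\phi_j$ are normalized, because $\sum_\ell\binom{j+\ell}{\ell}\kappa^\ell=(1-\kappa)^{-j-1}$. They are orthogonal, because they have different photon-number differences. So $\Pi$ is a projector. Each vector $(\id\otimes K_j(1/k))\ket{\psi_t}$ is a multiple of $\ket{\phi_j}$, and hence $\Tr[\Pi\rho_t]=1$.

Let $a$ and $b$ be unit vectors of $m$ modes each, and let $\bar a$ be the complex conjugate of $a$ in the Fock basis. Comparing~\eqref{ej} with the Kraus operators gives
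\begin{equation}
\braket{a\otimes b|\phi_{j_1}\otimes\cdots\otimes\phi_{j_m}}=(1-\kappa)^{m/2}\bra{b}K_{j_1}(\kappa)\otimes\cdots\otimes K_{j_m}(\kappa)\ket{\bar a}.
\end{equation}
Summing the squared moduli, we find
\begin{equation}
\bra{a\otimes b}\Pi^{\otimes m}\ket{a\otimes b}=(1-\kappa)^m\bra{b}\mathcal{L}_\kappa^{\otimes m}\big(\ket{\bar a}\!\bra{\bar a}\big)\ket{b}\leq(1-\kappa)^m .
\end{equation}

Now let $\rho$ be $\rho_t^{\otimes m}$, with the remaining modes of the larger party in the vacuum. This is a $k$-extendible Gaussian state of $n_A+n_B$ modes. It passes the test $\Pi^{\otimes m}\otimes\id$ with certainty, while any separable $\sigma$ passes with probability at most $(1-\kappa)^m$. Data processing under this two-outcome measurement gives
\begin{equation}
\|\rho-\SEP\|_1\geq2\Big[1-\Big(1-\frac{t^2}{k}\Big)^m\Big],\qquad E_{R,\alpha}(\rho)\geq-m\ln\Big(1-\frac{t^2}{k}\Big).
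\end{equation}
As $t\to1$, these tend to the upper bounds in~\eqref{trace} and~\eqref{renyi}. This completes the proof of Theorem~\ref{definetti}.\hfill$\square$

\section{Proof of Theorem~\ref{formation}}

The upper bound follows from a statement about covariance matrices.

\begin{lemma}\label{seed}
If $V$ is the QCM of a $k$-extendible Gaussian state, then there is a pure QCM $\gamma\leq V$ such that all symplectic eigenvalues of $\gamma_B$ are at most $\frac{k+1}{k-1}$.
\end{lemma}

\begin{proof}
The claim is invariant under symplectic transformations of $B$. By (B1), we may thus assume that~\eqref{sdp} holds with $\Delta=\id_B$. Let $D=\id_A\oplus\sqrt\eta\,\id_B$. Then~\eqref{sdp} says that $D^{-1}(V-(1-\eta)\id_B)D^{-1}$ is a QCM; this is the loss representation of~\cite{AS}. Let $W$ be a pure QCM below that matrix. Then
\begin{equation}
V\geq V_0\coloneqq DWD+(1-\eta)\id_B .
\end{equation}
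To purify $V_0$, start from $W$ and mix $B$ with $n_B$ vacuum modes $E$ on beam splitters of transmissivity $\eta$. With $G\coloneqq W_B-\id>-\id$, the $BE$ block of the resulting pure QCM is
\begin{equation}
\begin{pmatrix}\id+\eta G&-\sqrt{\eta(1-\eta)}\,G\\ -\sqrt{\eta(1-\eta)}\,G&\id+(1-\eta)G\end{pmatrix}.
\end{equation}
By (B4), projecting $E$ onto a coherent state gives a pure QCM $\gamma\leq V_0$ on $AB$ with
\begin{equation}
\gamma_B=\id+\eta G-\eta(1-\eta)G^2\big(2\id+(1-\eta)G\big)^{-1}=\id+2\eta G\big(2\id+(1-\eta)G\big)^{-1}\leq\frac{1+\eta}{1-\eta}\,\id .
\end{equation}
The last step uses $x/(2+(1-\eta)x)\leq1/(1-\eta)$ for $x>-1$. The largest symplectic eigenvalue of $\gamma_B$ is $\|\gamma_B^{1/2}\Omega_B\gamma_B^{1/2}\|\leq\|\gamma_B\|\leq\frac{k+1}{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formation}]
Take $\gamma$ from Lemma~\ref{seed}. By (B5), $E_F(\rho)$ is at most the entropy of the Gaussian state with QCM $\gamma_B$, and at most $m$ symplectic eigenvalues $\nu$ of $\gamma_B$ exceed $1$. Each of them contributes $g\big(\frac{\nu-1}{2}\big)\leq g\big(\frac{1}{k-1}\big)$ to the entropy. This proves~\eqref{eof}.

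Optimality follows from the entanglement of formation of $\rho_t^{\otimes m}$, which is known~\cite{Wilde}. We include the short argument for the lower bound; see also~\cite{GA2}. In any pure-state ensemble of $\rho_t^{\otimes m}$, almost every vector has finite energy and lies in the range of $\Pi^{\otimes m}$. It thus has the form $U^{\otimes m}\ket{\chi}$, where $U$ is the isometry $\ket{j}\mapsto\ket{\phi_j}$ and $\chi$ has finite energy. By~\eqref{ej}, $U$ is the Stinespring isometry of the quantum-limited amplifier of gain $1/(1-\kappa)$, with output $A$ and environment $B$.

The minimum output entropy theorem~\cite{GHG} states that, among finite-energy inputs to $m$ copies of this amplifier, the vacuum minimizes the output entropy. That minimum is $m\,g(\kappa/(1-\kappa))$. Therefore
\begin{equation}
E_F\big(\rho_t^{\otimes m}\big)\geq m\,g\Big(\frac{t^2}{k-t^2}\Big)\xrightarrow[\;t\to1\;]{}m\,g\Big(\frac{1}{k-1}\Big).
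\end{equation}
Appending vacuum modes to the larger party changes neither $E_F$ nor $k$-extendibility. Hence~\eqref{eof} is optimal for all $n_A$ and $n_B$.
\end{proof}

\end{document}
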